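# Doubly Exponential Growth of Non-Global and Clustering Effects for Groomed Multi-Prong Jet Shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic behavior of the factor $g(t)$ that resums the leading non-global and clustering logarithms of the mMDT-groomed $D_2$ distribution, at large $N_c$ and small opening angle. This factor has been studied only numerically, and was expected to decay at large evolution time $t$. We prove that it grows: $\ln g(t)$ lies between two positive multiples of $2^{\kappa t}/t^{3/2}$, uniformly as the collinear cutoff is removed. Here $\kappa=2$ if one of the prongs is a gluon, and $\kappa=1$ otherwise. The same law holds for the mass of narrow Cambridge/Aachen and $k_T$ jets. We also give a shower with positive weights whose moments are bounded independently of the cutoff, and show that a numerically observed relation between the flavor channels is broken at order $t^2$.

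## 1 Brief Discussion of the Resummed Factor

Ref. [1] factorized the two-prong shape $D_2$ [2] for jets groomed with the modified mass drop tagger (mMDT) [3]. Its collinear-soft function contains non-global logarithms (NGLs) [4] and clustering logarithms [5–7], which at leading accuracy form a multiplicative factor $g(t)$. Neill [8] studied this factor with a large-$N_c$ Monte Carlo and found its effect on the spectrum to be small. For its asymptotics he appealed to the fixed-boundary analysis of Ref. [9], where $\ln g\simeq-1.22\,t^2$ for each leg outside the vetoed region.

Clustering logarithms have since received much attention. Extending Ref. [10], Khelifa-Kerfa computed them to six loops for the $k_T$ algorithm [11] and to four loops for Cambridge/Aachen (C/A) [12]. They were resummed numerically for the groomed jet radius [13]. Becher and Haag [14] derived their evolution equation, gave the exact strongly ordered C/A rule, and observed numerically that a vetoed gap shrinks during the evolution. The two-loop anomalous dimension is also known [15]. To our knowledge, the large-$t$ behavior of the resummed factor has not been derived for any jet shape with clustering. We derive it here.

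Let $g_\delta(t)$ be the factor with collinear cutoff $\delta$, defined in Eq. (2.3). Let $\kappa$ be the largest number of color dipoles ending on one prong.

**Theorem.** *There are constants $c,C,t_0>0$ such that, for all $t\ge t_0$ and $0<\delta\le\exp(-2^{\kappa t})$,*

$$
c\,\frac{2^{\kappa t}}{t^{3/2}}\;\le\;\ln g_\delta(t)\;\le\;C\,\frac{2^{\kappa t}}{t^{3/2}}. \tag{1.1}
$$

*The upper bound holds for every $\delta\le1/10$. Both bounds hold for one or two prongs, and for both the exact C/A rule and the nearest-neighbor ($k_T$) rule.*

Thus $\ln\ln g=\kappa t\ln2-\frac32\ln t+O(1)$. The fixed-boundary asymptotics does not apply, and the growth rate is set by the color of the prongs and not by the recoiling legs.

The mechanism can be described heuristically. A groomed-away gluon can pull a softer gluon out of the jet, provided the softer one is at least half as far from the prong. A chain of $n$ gluons can therefore shrink the vetoed region by $2^{-n}$. That region contains a collinear singularity, so the Sudakov factor gains $2^{n\kappa t}$. A nearly optimal chain costs about $t^{-3n/2}/n!$, and the sum over $n$ suggests Eq. (1.1). The proof must also control the secondary cascades of all these gluons.

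## 2 Review of the Groomed Two-Prong Cascade

The mMDT reclusters a jet with C/A, which repeatedly merges the closest pair in angle. It then undoes the mergings, dropping the softer branch until that branch carries an energy fraction above $z_{\rm cut}$. For $D_2\ll1$ it stops at two hard prongs $a$ and $b$. The groomed jet consists of everything that merges into $a$ or $b$ before they merge with each other. We call such radiation *captured*.

Let $\mu_{z_{\rm cut}}$ and $\mu_{e_3}$ be the collinear-soft scales of the groomer and of the measurement. As in Ref. [8],

$$
t=\frac{C_A}{\pi}\int_{\mu_{e_3}}^{\mu_{z_{\rm cut}}}\frac{d\mu}{\mu}\,\alpha_s(\mu). \tag{2.1}
$$

A gluon between these scales is too soft to pass the groomer, and it is vetoed if it is captured.

At small opening angle, directions are points of the complex plane. We put $a=0$, $b=1$, and the recoil direction at $\bar n=\infty$. At large $N_c$ and with strong energy ordering [4, 16], each dipole $\{x,y\}$ splits independently into $\{x,z\}$ and $\{z,y\}$, at a rate per unit time

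$$
d\mu_{xy}(z)=\frac{d^2z}{2\pi}\,\frac{|x-y|^2}{|x-z|^2\,|z-y|^2}. \tag{2.2}
$$

This measure is Möbius invariant. We regulate it by requiring $|z-x|,|z-y|>\delta$ and $|z|<1/\delta$.

Let $\kappa_a$ and $\kappa_b$ count the dipoles ending on each prong, labeled so that $\kappa=\kappa_a\ge\kappa_b$. The initial dipoles $\mathcal D_0$ are:

| Splitting | $\mathcal D_0$ | $\kappa_a$ | $\kappa_b$ |
|---|---|---|---|
| $g\to gg$ | $\{a,b\},\{a,\bar n\},\{b,\bar n\}$ | 2 | 2 |
| $q\to qg$ | $\{a,b\},\{a,\bar n\}$ | 2 | 1 |
| $g\to q\bar q$ | $\{a,\bar n\},\{b,\bar n\}$ | 1 | 1 |
| $Z\to q\bar q$ | $\{a,b\}$ | 1 | 1 |

Let $\rho(z)$ be the distance from $z$ to the nearest prong. A single gluon is captured if it lies in $V_0=\{\rho<1\}$. Let $\Sigma_\delta(t)$ be the probability that no gluon is captured up to time $t$. Dividing by the exponentiated one-loop result defines

$$
g_\delta(t)=e^{\Gamma_0t}\,\Sigma_\delta(t),\qquad
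\Gamma_0=\sum_{\mathcal D_0}\mu_{xy}(V_0)=(\kappa_a+\kappa_b)\ln\frac1\delta+O(1). \tag{2.3}
$$

The single-logarithmic factor $g$ corresponds to $\delta\to0$ at fixed $t$. We do not need this limit to exist, since Eq. (1.1) bounds both the lower and the upper limit.

The one-prong problem is obtained by omitting $b$ and starting from $\kappa$ copies of $\{a,\bar n\}$. With angles in units of the jet radius, it describes the ungroomed mass of a narrow quark ($\kappa=1$) or gluon ($\kappa=2$) jet. All terms referring to $b$ are then dropped below.

Throughout, $c$ and $C$ are positive constants that may change from line to line. They never depend on $t$, $\delta$ or the number of gluons.

## 3 Positive-Weight Algorithm for Clustering Logs and NGLs

The state of the shower consists of:

- the time $s$ and a weight $w$, initially $0$ and $1$;
- a list $\mathcal D$ of dipoles, initially $\mathcal D_0$;
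- a list of gluons $z_j$, each with a *reach* $R_j\le1$. The prongs have reach $1$.

The reach of a new gluon is computed from the prongs and the earlier gluons:

$$
R_j=\min\Big(\{1\}\cup\big\{|z_j-z_i|\;:\;|z_j-z_i|<R_i\big\}\Big). \tag{3.1}
$$

The next gluon would be captured if it fell in

$$
V=\big\{z\in V_0\;:\;|z-z_j|\ge\min(R_j,\rho(z))\text{ for every gluon }j\big\}. \tag{3.2}
$$

Eq. (3.1) is the C/A rule of Ref. [14], which we recall in Section 4. The nearest-neighbor rule sets every $R_j=1$. The steps are:

1. Compute $\Gamma=\sum_{\mathcal D}\mu_{xy}(V)$ and $\Gamma_{\rm out}=\sum_{\mathcal D}\mu_{xy}(V^c)$.
2. Draw $\Delta s$ from the exponential distribution with rate $\Gamma_{\rm out}$, and truncate it at $t-s$. Multiply $w$ by $e^{(\Gamma_0-\Gamma)\Delta s}$ and advance $s$. Stop if $s=t$.
3. Choose a dipole and a point $z\notin V$ with probability $d\mu_{xy}(z)/\Gamma_{\rm out}$. Split the dipole, record the new gluon and its reach, and return to step 1.

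In the original cascade, a history without captured gluons has density $\prod d\mu\,\exp[-\int(\Gamma+\Gamma_{\rm out})ds]$. The algorithm generates it with the same density, except for the factor $\exp[-\int\Gamma\,ds]$. This gives the Feynman–Kac formula

$$
g_\delta(t)=\langle w\rangle,\qquad w=\exp\int_0^t\big(\Gamma_0-\Gamma(s)\big)\,ds. \tag{3.3}
$$

### The Flavor Relation

Ref. [8] observed numerically that $g_{gg}\,g_Z\approx g_{qg}^2$, where the subscripts denote $g\to gg$, $Z\to q\bar q$ and $q\to qg$. We test this at lowest order. Let $V_x$ be the region (3.2) after one emission $x$. Expanding Eq. (3.3) gives

$$
\ln g=\frac{t^2}2\sum_{\{i,j\}\in\mathcal D_0}\int_{x\notin V_0}\!d\mu_{ij}(x)
\Big[\sum_{\{k,l\}\in\mathcal D_0}\!\mu_{kl}(V_0\setminus V_x)-(\mu_{ix}+\mu_{xj}-\mu_{ij})(V_x)\Big]+O(t^3). \tag{3.4}
$$

The first term is the independent-emission clustering effect of Ref. [6], and the second is the NGL. By the symmetry $z\to1-z$, only the cross terms between $\{a,\bar n\}$ and $\{b,\bar n\}$ survive in the ratio:

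$$
\ln\frac{g_{gg}\,g_Z}{g_{qg}^2}=Ft^2+O(t^3),\qquad F=\int_{x\notin V_0}d\mu_{a\bar n}(x)\,\mu_{b\bar n}(V_0\setminus V_x).
$$

Call the second gluon $y$, reflect the half $\operatorname{Re}y>\frac12$ onto the other half, and set $u=1/x$. The domain becomes

$$
|u|,|y|<1,\qquad \operatorname{Re}u,\ \operatorname{Re}y<\tfrac12,\qquad \operatorname{Re}(uy)>\tfrac12 .
$$

Its symmetry under $u\leftrightarrow y$ gives

$$
F=\int\frac{d^2u\,d^2y}{4\pi^2|u|^2|y|^2}\,f(y),\qquad f(y)=\frac{1+|y|^2}{|1-y|^2}.
$$

With $f=1$, and without the conditions on $\operatorname{Re}u$ and $\operatorname{Re}y$, the integral equals $\frac1{2\pi}\int_0^{\pi/3}\ln^2(2\cos\phi)\,d\phi=\pi^2/216$. This is the one-prong coefficient. It agrees with the value $0.183\simeq4\pi^2/216$ in the normalization of Ref. [11].

Now fix $|u|$, $|y|$ and $\arg(uy)$, and average over $\arg y$. The two extra conditions hold when $|\arg u|,|\arg y|>\pi/3$, which covers more than half the circle, and $f\ge\frac12$ everywhere. In the other direction, $f\le1$ for $\operatorname{Re}y\le0$, and $f\le5$ on the whole domain because $|1-y|>|y|>\frac12$. Hence

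$$
\frac{\pi^2}{864}<F<\frac{\pi^2}{72}. \tag{3.5}
$$

The relation is therefore broken, with a small coefficient.

This term is absent from the algorithm as printed in Ref. [8]. Its step 6 leaves the weight unchanged when an unsplit dipole emits into $V_0\setminus V$. That algorithm is then additive over the initial dipoles at order $t^2$, and it satisfies the relation identically at that order. Our results concern the factor (2.3), which includes these contributions.

## 4 Discussion of Shielding in the Cambridge/Aachen History

With strong energy ordering, each cluster points along its hardest member. No direction ever moves, so C/A mergings occur in order of increasing distance. The reach $R_i$ is the distance at which parton $i$ merges into a harder one, capped at $1$. A new gluon joins the nearest parton that is still present when its distance is reached, which is Eq. (3.1). If no earlier gluon was captured, the new one is captured exactly when it joins a prong, which is Eq. (3.2).

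Ref. [8] uses the nearest-neighbor rule. For one prong this is the $k_T$ algorithm, and it differs from C/A starting at three gluons. Take $z_1=-1.05$, $z_2=-0.95$ and $z_3=-0.5$, in decreasing order of energy. The nearest neighbor of $z_3$ is $z_2$. But C/A first merges $z_2$ into $z_1$, after which $z_3$ is captured by $a$.

Under either rule, $V$ can only shrink, and the following two properties hold.

**Shielding.** Let $\nu_j$ be the distance from gluon $j$ to the nearest earlier parton, capped at $1$. Since $R_j\ge\nu_j$,

$$
|z-z_j|<\min(\nu_j,\rho(z))\quad\Longrightarrow\quad z\notin V. \tag{4.1}
$$

**Limited advance.** Put $\zeta=1/z$ and define

$$
H(\phi)=\max\Big\{2,\ \max_j\operatorname{Re}(e^{-i\phi}\zeta_j)\Big\},
$$

where $j$ runs over the gluons. Then

$$
z\notin V\quad\Longrightarrow\quad|\zeta|\le2H(\arg\zeta). \tag{4.2}
$$

For $|\zeta|\le4$ this is immediate. Otherwise $\rho(z)=|z|<1$, so some gluon has $|z-z_j|<|z|$. This is equivalent to $|\zeta-\zeta_j|<|\zeta_j|$, which gives Eq. (4.2). The same statement holds at $b$, with $\zeta=1/(z-1)$.

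We now construct a configuration that nearly saturates Eq. (4.2) and shields all azimuths. Fix a small $\epsilon>0$. A *chain* is a sequence $z_0,\dots,z_n$ with $|z_0+\frac32|<\epsilon$ and

$$
\frac12<\operatorname{Re}\frac{z_{k+1}}{z_k}<\frac12+\frac1t,\qquad
\Big|\operatorname{Im}\frac{z_{k+1}}{z_k}\Big|<\frac1{\sqrt t}. \tag{4.3}
$$

The allowed ratios fill an area $2t^{-3/2}$, and they satisfy $\frac12<|z_{k+1}/z_k|\le\frac12e^{4/t}$.

Let $\theta_m=2\pi/13+(7-m)/1000$ for $m=1,\dots,13$. These angles decrease and sum to $2\pi$. For $3\le k\le n$, *ring* $k$ consists of $z_{k,0}=z_k$ and twelve further gluons with

$$
\big|z_{k,m}-z_k\,e^{i(\theta_1+\dots+\theta_m)}\big|<\epsilon|z_k|,\qquad m=1,\dots,12. \tag{4.4}
$$

The chain and the rings form the *skeleton*. A *satellite* is any other gluon that lies within $100\epsilon|u|$ of an earlier skeleton gluon $u$, or at $|z|>3$.

**Lemma 1.** *Let $\epsilon$ be small enough and $t$ large enough. Emit the chain in order of $k$, and then each ring in order of $m$. Different rings may be interleaved, and any number of satellites may be emitted at any time. Then no gluon is captured. Once the rings are complete, $V$ is disjoint from the annulus $\mathcal A=\{|z_n|\le|z|\le|z_3|\}$.*

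*Proof.* Below, $o(1)$ tends to zero as $\epsilon\to0$ and $t\to\infty$, uniformly in $k$ and $n$. Near the skeleton and in $\mathcal A$ we have $\rho(z)=|z|$.

The gluon $z_0$ lies outside $V_0$. Each chain gluon has $\nu\ge\min(1,(1-o(1))|z_k|)>0.6|z_k|$. The step $|z_{k+1}-z_k|$ equals $(\frac12+o(1))|z_k|$, and it is smaller than $|z_{k+1}|$ by Eq. (4.3). So $z_k$ shields $z_{k+1}$.

For ring $k$, measure distances in units of $|z_k|$. The prongs, and all gluons attached to another index, are at distance at least $\frac12-o(1)$. The chords $h_m=2\sin(\theta_m/2)$ satisfy

$$
0.47<h_{13}<\dots<h_1<0.49 .
$$

Thus $z_{k,m}$ has $\nu=h_m+o(1)$ for $1\le m\le11$, and $z_{k,12}$ has $\nu=h_{13}+o(1)$. Because the chords strictly decrease, each ring gluon shields the next. Every skeleton gluon shields its own satellites, and those at $|z|>3$ are outside $V_0$.

A point with $\frac23\le|z|\le\frac43$ is within an angle $0.245$ of one of the thirteen ideal ring positions. Its squared distance to that position is at most

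$$
\tfrac19+\tfrac43(0.245)^2<(0.44)^2 ,
$$

so it is shielded by Eq. (4.1). These annuli overlap for consecutive $k$, since $|z_{k+1}|>|z_k|/2$. ∎

We fix such an $\epsilon$ from now on.

## 5 Asymptotic Results

We control the cascade through the total length of its dipoles. The length of a dipole is the leading BFKL eigenfunction in the dipole picture [17], but we need only elementary bounds on its growth.

### Dipole Lengths

Eq. (2.2) has the same form in three metrics: $|x-y|$, $|1/x-1/y|$, and the chordal metric $|x-y|/\sqrt{(1+|x|^2)(1+|y|^2)}$. In each of them, the area element at distance $m$ from a point is $2\pi m\,dm$.

Consider a dipole of length $\ell$, and let $m$ be the distance from an emission to the nearer leg. By the triangle inequality, the rate of emissions nearer to a given leg is at most

$$
\frac{dm}{m}\,\frac{\ell^2}{\max(m,\ell-m)^2}.
$$

Integrating, we find for each leg

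$$
\int m\,d\mu\le3\ell,\qquad \int_{m<r}m\,d\mu\le4r,\qquad \int_{m>r}d\mu\le\ln\frac\ell r+3, \tag{5.1}
$$

where the last bound assumes $r\le\ell/2$. An emission increases the total length $L$ of a set of dipoles by an amount between $0$ and $2m$. So, for every cutoff,

$$
\langle L(s)\rangle\le e^{12s}L(0). \tag{5.2}
$$

### The Upper Bound

We use the shower of Section 3. Put $q=\kappa t$, taken large, and work at prong $a$ in the coordinate $\zeta$. Define

$$
X=\max_\phi H,\qquad
U=\Big(\frac1{c_q}\int_0^{2\pi}H^q\,d\phi\Big)^{1/q},\qquad
S=\sum_{\{x,y\}\not\ni a}|\zeta_x-\zeta_y|,\qquad
Y=U+\frac Sq,
$$

where $c_q=\int_{-\pi/2}^{\pi/2}\cos^q\phi\,d\phi\simeq\sqrt{2\pi/q}$. Either $X=2$, or $H(\phi)\ge X\cos(\phi-\phi_0)$ for some $\phi_0$. In both cases $2\le X\le U\le Y$. We define the same quantities at $b$, and add subscripts when needed.

By Eq. (4.2), the disc $|z|<1/(2X_a)$ lies in $V$. The other leg $x$ of any dipole $\{a,x\}$ has $|x|\ge1/X_a$. Inside the disc, the azimuthal average of $|x|^2/|x-z|^2$ is $(1-|z/x|^2)^{-1}\ge1$. Each such dipole therefore contributes at least $\ln[1/(2X_a\delta)]$ to $\Gamma$. The discs at $a$ and $b$ are disjoint, so

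$$
\Gamma_0-\Gamma\le C+\kappa\ln(Y_aY_b). \tag{5.3}
$$

Set $p=\kappa(t-s)$ and

$$
\Phi(s)=(Y_aY_b)^{p}\,\exp\Big[\kappa\int_0^s\ln(Y_aY_b)\,ds'\Big].
$$

Then $w\le e^{Ct}\Phi(t)$ and $\Phi(0)\le e^{Ct}$. Between emissions $\Phi$ is constant. If an emission multiplies $Y_a$ and $Y_b$ by $\omega_a,\omega_b\ge1$, the mean relative growth rate of $\Phi$ is

$$
J=\sum_{\mathcal D}\int_{V^c}d\mu_{xy}\,\big[(\omega_a\omega_b)^p-1\big].
$$

We now bound $J$ uniformly over all states.

Consider an emission at $\zeta$, so that $|\zeta|\le2X$. Let $m\le3X$ be its distance to the nearest leg of the emitting dipole other than $a$. Primes denote values after the emission. We have $H'\le H+m$ and $(2\pi/c_q)^{1/q}\le2$. Minkowski's inequality and the definition of $U$ give

$$
U'\le U+2m,\qquad U'^{\,q}\le U^q+|\zeta|^q,\qquad S'\le S+2m. \tag{5.4}
$$

A dipole $\{a,x\}$ emits with density $1/(2\pi|\zeta-\zeta_x|^2)$, so it has $\int m\,d\mu\le3X$. By Eq. (5.1), the dipoles not ending on $a$ contribute at most $6S$ in total. Since $\ln\omega_a\le4m/Y$,

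$$
\sum_{\mathcal D}\int_{V^c}d\mu_{xy}\,\ln\omega_a\le\frac{24(X+S)}{Y}\le24q. \tag{5.5}
$$

Next put $\lambda=\max(1,|\zeta|/U)\le2$ and $\sigma=S/U$. Eq. (5.4) gives $U'\le2^{1/q}\lambda U$ and $S'\le S+6U$, and hence

$$
\omega_a\le e^{7/q}\,\frac{\lambda+\sigma/q}{1+\sigma/q}. \tag{5.6}
$$

Every point $z$ is at distance at least $\frac12$ from one of the two prongs. For that prong $\lambda=1$, so $\omega\le e^{7/q}$.

Call an emission a *leap* if $p\ge q/2$ and, at one of the prongs, $\lambda>\frac32$ and $\sigma<q$. For any other emission, Eq. (5.6) gives $(\omega_a\omega_b)^p\le C(3/2)^q$. Using $\omega^p-1\le p\,\omega^p\ln\omega$ and Eq. (5.5), these emissions contribute at most $Cq^2(3/2)^q$ to $J$.

For a leap toward $a$, the fraction in Eq. (5.6) is at most $\lambda e^{-\sigma/(6q)}$. Therefore

$$
(\omega_a\omega_b)^p\le C\lambda^q\,(2/3)^{\kappa s}\,e^{-\sigma/12}.
$$

Such an emission is at distance at least $|\zeta|/3$ from every leg other than $a$. The squared lengths of the dipoles not ending on $a$ sum to at most $2XS$. The total emission density is thus at most $C(1+\sigma)/|\zeta|^2$. The factor $(1+\sigma)e^{-\sigma/12}$ is bounded, and Eq. (4.2) gives

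$$
\int_{V^c}\frac{d^2\zeta}{|\zeta|^2}\Big(\frac{|\zeta|}U\Big)^q
\le\int_0^{2\pi}d\phi\,\frac{(2H)^q}{q\,U^q}=\frac{2^qc_q}{q}.
$$

Leaps toward $b$ obey the same bound. Altogether,

$$
J\le C\,\frac{2^q}{q^{3/2}}\Big(\frac23\Big)^{\kappa s}+Cq^2\Big(\frac32\Big)^q. \tag{5.7}
$$

Apply Grönwall's inequality to $\langle\Phi\rangle$ with the shower stopped after a fixed number of emissions, and remove the stopping by Fatou's lemma. The integral of Eq. (5.7) over $0\le s\le t$ is at most $C2^qq^{-3/2}$. This proves the upper bound in Eq. (1.1). ∎

Replacing $\kappa$ by $k\kappa$ in $\Phi$, $p$ and $q$ bounds $\langle w^k\rangle$ in the same way. The majorant of $w$ from Eq. (5.3) increases with $t$, so small $t$ is covered too. Every moment of the weight is therefore finite at every $t$, uniformly in $\delta$.

### Holding a Dipole

For the lower bound we use the cascade without any veto, in which dipoles evolve independently. We must keep its collinear radiation from disturbing the skeleton. The next lemma is a quantitative form of the buffer mechanism of Refs. [9, 18].

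Use the chordal metric. Take a dipole $\{x,y\}$ of length $\ell$ at time $s$, tolerances $r_x,r_y\le\ell/4$, and a horizon $T\ge1$. At a leg that is a prong, set $r=\delta$. Put $\eta=e^{-13T}/16$.

We follow one descendant, the *core*, which initially is the dipole itself. An emission from the core is *minor* if the nearer end is not a prong and lies within $\eta r$ of the emission, where $r$ is the tolerance on that side. The daughter containing that end then joins the *tail* on that side, and the other daughter becomes the core.

The dipole is *held* for a time $\tau\le T$ if both of the following are true:

- The core makes only minor emissions during $[s,s+\tau]$.
- At time $s+T$, the two tails, with all their descendants, have lengths at most $r_x$ and $r_y$.

Each tail is a connected string, so all its gluons then lie within the tolerance of the original leg.

**Lemma 2.** *The probability that the dipole is held is at least*

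$$
\frac12\exp\Big[-\tau\Big(\ln\frac\ell{r_x}+\ln\frac\ell{r_y}+CT\Big)\Big]. \tag{5.8}
$$

*Proof.* Switch off the non-minor emissions of the core. By Eq. (5.1), the core feeds length into a tail at a mean rate of at most $4\eta r$. By Eq. (5.2), the mean length of that tail at the horizon is at most $4\eta r\,Te^{12T}\le r/4$. By Markov's inequality, both tails are within tolerance with probability at least $\frac12$.

On that event the length of the core stays between $\ell/2$ and $3\ell/2$. The last bound in Eq. (5.1) then shows that the switched-off rate is at most $\ln(\ell/r_x)+\ln(\ell/r_y)+CT$. At a prong we use that the cutoff enforces $m>\delta/3$. Restoring these emissions multiplies the probability of each history by the exponential of minus their integrated rate. ∎

### The Lower Bound

Let $K=\lceil30t\rceil$ and $n>2K$, and assume $\delta\le\epsilon2^{-n}$. We prescribe the following emissions.

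1. During $[0,1]$, one dipole ending on $a$ emits $z_0$. Its daughter ending on $a$ emits $z_1$, and so on up to $z_n$, following Eq. (4.3).
2. During $[1,2]$, for each $k\ge3$, the dipole between $z_k$ and $z_{k-1}$ emits $z_{k,1}$. The dipole between $z_{k,1}$ and $z_{k-1}$ emits $z_{k,2}$, and so on, following Eq. (4.4).
3. During $[2,3]$, if $\kappa=2$, the other dipole ending on $a$ emits a gluon $v$ within $\epsilon|z_K|$ of $z_K$. Its daughter ending on $a$ emits $v'$ within $\epsilon|z_{n-K}|$ of $z_{n-K}$. We give $v$ and $v'$ the indices $K$ and $n-K$.

Each initial dipole, and each daughter of a prescribed emission, is held until its core makes its own prescribed emission. The tolerance is $\epsilon|u|$ at an end near a prescribed gluon $u$, and $\epsilon$ at an end near $\bar n$.

There are two kinds of held dipole:

- A *bulk* dipole has both ends at indices $k\in[K,n-K]$. Its horizon is $T=3$. If it has no prescribed emission, it is held until time $3$ and its core is then released. Bulk tails are released at their horizons.
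- Every other held dipole is an *edge* dipole. Its horizon is $T=t$. If it has no prescribed emission, it is held until time $t$.

At most $16$ successive held dipoles end near a given prescribed gluon. Hence, before any release, every gluon outside the skeleton is a satellite. The edge dipoles produce only satellites up to time $t$. By Lemma 1 none of these gluons is captured, and $\mathcal A$ is shielded from time $2$ onward.

The released dipoles have total length at most $C|z_K|$ in the $z$ plane, and at most $C/|z_{n-K}|$ in the $\zeta$ plane. A descendant can leave $\mathcal A$ only if the first length grows to $|z_3|/2$ or the second grows to $1/(2|z_n|)$. By Eq. (5.2) and Markov's inequality, this has probability at most

$$
Ce^{12t}(0.6)^K<\tfrac12
$$

for large $t$. If it does not happen, no gluon is captured up to time $t$.

It remains to bound the probability of the prescribed history. Given its endpoints, a core evolves independently of the tails and of all other dipoles. Each prescribed emission is the first non-minor emission of its core, so different emission times describe disjoint events. We may therefore multiply the bounds (5.8) by the prescribed emission rates and integrate over the times. The factors are as follows.

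- **Chain.** The gluon $z_0$ has rate at least $c$. Each later step has rate at least $c\,t^{-3/2}$, by Eqs. (2.2) and (4.3). The ordered time integrals give $1/(n+1)!$.
- **Other prescribed emissions.** There are $O(n)$ of them, each with rate at least $c$, in independent ordered groups of at most twelve. Together with all the factors $\frac12$, they give at least $e^{-Cn}$.
- **Bulk dipoles.** There are $O(n)$ of them, each held for a time at most $3$. The bracket in Eq. (5.8) is $O(1)$, except for $\{v,v'\}$, where it is $O(n)$. They give at least $e^{-Cn}$.
- **Edge dipoles.** At any time there are $O(t)$ of them. Apart from the logarithms at prongs, each bracket is $O(t)$. They give at least $e^{-Ct^3}$.
- **Prongs.** At all times $\kappa_a+\kappa_b$ dipole ends lie on prongs. Each contributes $\ln(\ell/\delta)$ to a bracket, with $\ell\le1$. After time $3$, all $\kappa$ dipoles at $a$ have $\ell\le2|z_{n-K}|$.

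Since $|z_{n-K}|\le2\,(\tfrac12e^{4/t})^{n-K}$, the prong terms give at least

$$
\delta^{(\kappa_a+\kappa_b)t}\;2^{n\kappa t}\,e^{-Cn-Ct^2}.
$$

The power of $\delta$ cancels against $e^{\Gamma_0t}$ in Eq. (2.3). Collecting the factors, there is a constant $0<c_1\le1$ such that

$$
g_\delta(t)\ge e^{-Ct^3}\Big(\frac{c_1\,2^{\kappa t}}{n\,t^{3/2}}\Big)^n. \tag{5.9}
$$

Choose $n=\lfloor c_12^{\kappa t}/(e\,t^{3/2})\rfloor$. For large $t$ we have $n>2K$, and $\delta\le\exp(-2^{\kappa t})$ implies $\delta\le\epsilon2^{-n}$. Then $\ln g_\delta\ge n-Ct^3\ge n/2$, which proves the lower bound in Eq. (1.1). ∎

## 6 Conclusions

At large $N_c$, the leading non-global and clustering factor of groomed $D_2$ stays bounded at every $t$ as the collinear cutoff is removed. Its logarithm grows like $4^t/t^{3/2}$ for $g\to gg$ and $q\to qg$, and like $2^t/t^{3/2}$ for $g\to q\bar q$ and $Z\to q\bar q$. The same two laws govern the masses of narrow gluon and quark jets defined with C/A or $k_T$. No exponentiated polynomial in $t$ can reproduce this behavior. It arises because the vetoed region both shrinks and contains a collinear singularity. There is no conflict with unitarity, since $g$ only undoes part of the global Sudakov suppression.

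We have not computed $c$, $C$ or $t_0$, and the theorem does not contradict the conclusion of Ref. [8] that the correction is small at collider values of $t$. It concerns the single-logarithmic function, for which $\alpha_s\to0$ is taken at fixed $t$. Heuristically, the chain ceases to be strongly ordered once its length is of order $1/\alpha_s$. This suggests that the usual logarithmic counting fails at $t\sim\ln(1/\alpha_s)/(\kappa\ln2)$.

At finite $N_c$ we expect the same growth rate with $\kappa=2\max(C_a,C_b)/C_A$, where $C_a$ and $C_b$ are the Casimirs of the prongs. Our proof relies on the dipole cascade and does not establish this.

## References

[1] A. J. Larkoski, I. Moult and D. Neill, *Factorization and Resummation for Groomed Multi-Prong Jet Shapes*, arXiv:1710.00014.

[2] A. J. Larkoski, I. Moult and D. Neill, *Power Counting to Better Jet Observables*, arXiv:1409.6298.

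[3] M. Dasgupta, A. Fregoso, S. Marzani and G. P. Salam, *Towards an understanding of jet substructure*, arXiv:1307.0007.

[4] M. Dasgupta and G. P. Salam, *Resummation of non-global QCD observables*, hep-ph/0104277.

[5] R. B. Appleby and M. H. Seymour, *Non-global logarithms in inter-jet energy flow with $k_t$ clustering requirement*, hep-ph/0211426.

[6] A. Banfi and M. Dasgupta, *Problems in resumming interjet energy flows with $k_t$ clustering*, hep-ph/0508159.

[7] R. Kelley, J. R. Walsh and S. Zuberi, *Abelian Non-Global Logarithms from Soft Gluon Clustering*, arXiv:1202.2361.

[8] D. Neill, *Non-Global and Clustering Effects for Groomed Multi-Prong Jet Shapes*, JHEP 02 (2019) 114, arXiv:1808.04897.

[9] D. Neill, *The Asymptotic Form of Non-Global Logarithms, Black Disc Saturation, and Gluonic Deserts*, arXiv:1610.02031.

[10] Y. Delenda and K. Khelifa-Kerfa, *On the resummation of clustering logarithms for non-global observables*, arXiv:1207.4528.

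[11] K. Khelifa-Kerfa, *Clustering logarithms up to six loops*, arXiv:2412.03244.

[12] K. Khelifa-Kerfa, *Structure of non-global logarithms with Cambridge/Aachen clustering*, arXiv:2511.14947; *V/H+Jet Production with the Cambridge/Aachen Algorithm*, arXiv:2607.13962.

[13] Z.-B. Kang, K. Lee, X. Liu, D. Neill and F. Ringer, *The soft drop groomed jet radius at NLL*, arXiv:1908.01783.

[14] T. Becher and J. Haag, *Factorization and Resummation for Sequential Recombination Jet Cross Sections*, arXiv:2309.17355.

[15] T. Becher, J. Haag and N. Schalch, *Two-Loop Anomalous Dimension for Non-Global and Clustering Logarithms*, arXiv:2609.09104.

[16] A. Banfi, G. Marchesini and G. Smye, *Away-from-jet energy flow*, hep-ph/0206076.

[17] A. H. Mueller, *Soft gluons in the infinite-momentum wave function and the BFKL pomeron*, Nucl. Phys. B415 (1994) 373.

[18] M. Dasgupta and G. P. Salam, *Accounting for coherence in interjet $E_t$ flow: a case study*, hep-ph/0203009.
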